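# Polynomial approximation on domains rougher than $C^{1,1}$: non-existence of moduli of smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Prymak characterized the rate of best polynomial approximation on compact $C^2$-domains by a modulus of smoothness. We show that in dimensions $d\ge3$ no such theory exists for rougher boundaries. Let $\varpi$ be any modulus of continuity with $\varpi(t)/t\to\infty$ as $t\to0$. On a generic $C^{1,\varpi}$-domain, for no $0<p\le\infty$ and no $\alpha>0$ can the condition $E_n(f)_p=O(n^{-\alpha})$ be described by a modulus built from differences with a bounded number of nodes. These domains also admit no uniformly bounded de la Vallée Poussin operators. On a generic $C^{1,\beta}$-domain with $d\ge4$, every such modulus misses uniform rates of order $\alpha>1$ by a power of $n$. The main construction uses thin spikes placed along a plane algebraic curve. It forces polynomials in $d$ variables to behave locally like polynomials of low degree in arbitrarily many variables.

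## 1. Introduction

A central task of constructive function theory is to read off the rate of best approximation of a function from its finite differences. For algebraic polynomials, the differences must be adapted to the boundary of the domain. On an interval this is achieved by the Ditzian–Totik moduli [6]. In several variables, Ivanov [10] announced results for piecewise $C^2$ planar domains, and Totik treated convex polytopes [16] and algebraic domains [17]. Dubiner [7] proposed an approach through an intrinsic metric. The aim of this paper is to find how much boundary smoothness such results require.

We first fix notation. Let $\Omega\subset\mathbb R^d$ be a compact domain, and let $\Pi_n=\Pi_n^d$ be the space of real polynomials of total degree at most $n$. We identify $L^\infty(\Omega)$ with $C(\Omega)$. For $0<p\le\infty$ and $\alpha>0$, put
$$E_n(f)_p=\inf_{P\in\Pi_n}\|f-P\|_p,\qquad \|f\|_{\mathcal A^\alpha_p}=\|f\|_p+\sup_{n\ge1}n^\alpha E_n(f)_p .$$
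The class $\mathcal A_p^\alpha$ consists of the functions for which the last quantity is finite.

The closest earlier work is that of Dai and Prymak. Their modulus $\omega^r_\Omega$ is built from $r$-th differences in coordinate directions and in directions tangent to the boundary.

**Theorem 1.1** ([3]). *Let $\Omega$ be a compact connected $C^2$-domain, $r\in\mathbb N$ and $1\le p\le\infty$. Then*
$$E_n(f)_p\le C\omega^r_\Omega(f,1/n)_p,\qquad \omega^r_\Omega(f,1/n)_p\le Cn^{-r}\sum_{j=0}^n(j+1)^{r-1}E_j(f)_p. \tag{1.1}$$
*The first inequality also holds for $0<p<1$.*

Several of the tools behind this theorem survive without the $C^2$ assumption. Dai, Kroó and Prymak [2] proved tangential Bernstein inequalities on $C^\alpha$-domains, $1\le\alpha\le2$. Dai and Prymak [4] constructed fast decreasing polynomials on arbitrary convex bodies. One might therefore expect (1.1) to hold on rougher domains, once the right modulus has been found.

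We prove that for $d\ge3$ there is no such modulus. This remains true if the nodes, the coefficients and the method of averaging may depend on the domain in any way. It happens in every class $C^{1,\varpi}$ wider than $C^{1,1}$, and on most domains of that class.

## 2. Moduli of smoothness and main results

### 2.1. Preliminaries

We write points of $\mathbb R^d$ as $(x,y)$ with $x\in\mathbb R^{d-1}$. Let $P\in\Pi^1_m$, $m\ge1$, let $I$ be an interval with middle half $\frac12I$, and let $0<p_0\le p\le\infty$. We use the classical inequalities of Nikol'skii, Bernstein and Chebyshev (see [5]):
$$\|P\|_{L^\infty(I)}\le C\,(m^2/|I|)^{1/p}\|P\|_{L^p(I)},\tag{2.1}$$
$$\|P^{(j)}\|_{L^\infty(\frac12I)}\le C\,(m/|I|)^{j+1/p}\|P\|_{L^p(I)},\tag{2.2}$$
$$|P(t)|\le \exp\Big(2m\sqrt{\operatorname{dist}(t,I)/|I|}\Big)\|P\|_{L^\infty(I)}.\tag{2.3}$$
Here $C$ depends only on $j$ and $p_0$. For (2.2), apply the trigonometric Nikol'skii inequality to $P(\cos\theta)\sin^{\lceil1/p_0\rceil}\theta$, and then Bernstein's inequality. We also use Jackson's theorem: on a fixed cube, $E_m(f)_\infty\le Cm^{-s}\|f\|_{C^s}$.

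Next we define the space of domains. Let $\varpi:(0,\infty)\to(0,\infty)$ be nondecreasing, with
$$\varpi(t)/t\to\infty\quad\text{as }t\to0.$$
Examples are $1$, $t^\beta$ with $0<\beta<1$, and $t\log\log(1/t)$ near $0$.

Fix a closed ball $\mathbb B\subset\mathbb R^d$ of radius $1/5$; the radius is only a normalization. Take the closure of $C^\infty(\mathbb B)$ in the norm
$$\|\Phi\|_{C^1}+\sup_{\xi\ne\eta}\frac{|\nabla\Phi(\xi)-\nabla\Phi(\eta)|}{\varpi(|\xi-\eta|)}.$$
Let $\mathcal D_\varpi$ be the open subset of this Banach space on which $\Phi>0$ on $\partial\mathbb B$, $\nabla\Phi\neq0$ on $\{\Phi=0\}$, and $\{\Phi<0\}$ is nonempty and connected. Each $\Phi\in\mathcal D_\varpi$ defines a compact $C^{1,\varpi}$-domain $\Omega_\Phi=\{\Phi\le0\}$.

A statement holds for a *generic* domain if it holds on a countable intersection of dense open subsets of $\mathcal D_\varpi$. By Baire's theorem, such domains occur arbitrarily close to every smooth domain, for instance to a ball.

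### 2.2. Moduli with a bounded number of nodes

A *$k$-point functional* has the form $\Lambda f=\sum_{i=1}^kc_if(\xi_i)$ with $c_i\in\mathbb R$ and $\xi_i\in\Omega$.

**Definition 2.1.** A *$k$-point modulus* on $L^p(\Omega)$ is a sequence of maps $\omega(\cdot,1/n):L^p(\Omega)\to[0,\infty]$ with the following two properties, for some $c\ge1$ and $\theta\in(0,1]$ independent of $n$. We suppress the argument $1/n$.

- **(M1)** We have $\omega(\lambda f)=|\lambda|\omega(f)$ and $\omega(f+g)\le c(\omega(f)+\omega(g))$. If $f_i\to f$ in $L^p$, then $\omega(f)\le c\liminf\omega(f_i)$.
- **(M2)** If $f,g_1,\dots,g_D\in C(\Omega)$ and $|\Lambda f|^\theta\le\sum_j|\Lambda g_j|^\theta$ for every $k$-point functional $\Lambda$, then $\omega(f)^\theta\le c\sum_j\omega(g_j)^\theta$.

We denote by $\operatorname{Lip}^\alpha(\omega)$ the class defined by $\|f\|_p+\sup_nn^\alpha\omega(f,1/n)<\infty$.

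**Remark 2.2.** Start from any family of $k$-point functionals. Apply to the numbers $|\Lambda f|$ finitely many operations, each a supremum, a sum or a weighted $L^q$-norm with $q>0$. If the result is well defined on $L^p$, it is a $k$-point modulus. This follows from the Minkowski and Fatou inequalities, with $\theta$ the minimum of $1$ and the exponents used. In particular, the $r$-th order moduli of [3, 6, 10, 16, 17] are $(r+1)$-point moduli.

### 2.3. Summary of main results

Our main theorem is the following.

**Theorem 2.3.** *Let $d\ge3$. A generic $C^{1,\varpi}$-domain $\Omega\subset\mathbb R^d$ has the following property. For all $0<p\le\infty$, $\alpha>0$ and $k\in\mathbb N$, and for every $k$-point modulus $\omega$ on $L^p(\Omega)$,*
$$\mathcal A^\alpha_p\ne\operatorname{Lip}^\alpha(\omega).$$

The inequalities (1.1) would force these two classes to coincide for $0<\alpha<r$. Also, every Hölder seminorm, multiplied by $n^{-\alpha}$, is a $2$-point modulus. Hence we obtain a corollary.

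**Corollary 2.4.** *On these domains, no $k$-point modulus satisfies both inequalities (1.1), whatever $k$, $r$ and $p$ may be. No class $\mathcal A^\alpha_\infty$ is a Hölder class with respect to any metric on $\Omega$, including Dubiner's.*

Second, we consider linear methods of near-best approximation. They are available on the classical domains; see [12] for the ball.

**Theorem 2.5.** *Let $d\ge3$. On a generic $C^{1,\varpi}$-domain there is no $c\in\mathbb N$ with a uniformly bounded sequence of linear operators $U_n:C(\Omega)\to\Pi_{cn}$ such that $U_nP=P$ for all $P\in\Pi_n$.*

Third, the failure can amount to a power of $n$.

**Theorem 2.6.** *Let $d\ge4$ and $\varpi(t)=t^\beta$, $0<\beta<1$. For each $k\in\mathbb N$ and $\alpha>1$ there is $\gamma=\gamma(k,\alpha,\beta)\in(0,1)$ such that, on a generic domain, no $k$-point modulus on $C(\Omega)$ satisfies*
$$\mathcal A^\alpha_\infty\subset\operatorname{Lip}^\alpha(\omega)\subset\mathcal A_\infty^{\alpha-\gamma}.$$

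These theorems do not cover planar domains, convex domains, or characterizations that use unboundedly many nodes at once.

To prove Theorem 2.3 we attach thin spikes to a flat piece of the boundary. The tips of the longest spikes are labelled by a set $S\subset\{-1,1\}^D$, with $D$ large. Polynomials of degree $n$ reproduce the coordinate functions on $S$, and these match any given signs at any few points. Shorter spikes force every polynomial of degree $An$ to behave on $S$ like a polynomial of degree $O(A)$. Such polynomials cannot match most sign patterns on all of $S$.

The result can be viewed as the failure of a finiteness principle of the kind known for Whitney's extension problem [1, 9]. The proof borrows almost $k$-wise independent families [11]. It also uses Fréchet's characterization of polynomials by differences, which underlies the low-degree tests of [13].

Section 3 reduces Theorems 2.3 and 2.5 to a construction near a flat boundary point. Sections 4 and 5 contain its combinatorial and algebraic ingredients, and Section 6 carries it out. Theorem 2.6 is proved in Section 7.

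## 3. Geometric reduction near the boundary

### 3.1. Reduction to a single degree

Let $A\ge2$ be an integer. We say that $\Omega$ has *property* $(P_A)$ if there are $n,D\in\mathbb N$, $V>0$ and $f,g_1,\dots,g_D\in C(\Omega)$, with $|g_j|=|f|$ for all $j$, such that:

1. for any $k\le A$ points of $\Omega$, at least $2^{-k-1}D$ of the functions $g_j$ agree with $f$ at all these points;
2. $\|g_j\|_{\mathcal A_p^\alpha}\le C_0(d,p,\alpha)\,n^\alpha V^{1/p}$ for all $\alpha>0$ and $1/A\le p\le\infty$;
3. $E_{An}(f)_p\ge\frac12(V/10)^{1/p}$ for $1/A\le p\le\infty$;
4. every linear operator $C(\Omega)\to\Pi_{An}$ that fixes $\Pi_n$ has norm at least $A/4$.

The constant $C_0(d,p,\alpha)$ is the one produced in Section 6.2. It does not depend on $A$ or $\Omega$.

**Theorem 3.1.** *For $d\ge3$ and each $A\ge2$, property $(P_A)$ holds on a dense open subset of $\mathcal D_\varpi$.*

We postpone the proof to Section 6 and first derive the main results.

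*Proof of Theorems 2.3 and 2.5.* A generic domain has $(P_A)$ for all $A$. Theorem 2.5 then follows from item 4.

Suppose that $\mathcal A^\alpha_p=\operatorname{Lip}^\alpha(\omega)$ for a $k$-point modulus $\omega$. Both spaces are quasi-Banach spaces continuously embedded in $L^p$; for the second, this follows from (M1). By the closed graph theorem, their quasi-norms are equivalent.

Take $A\ge\max\{2,k,1/p\}$. By item 1, every $k$-point functional satisfies
$$|\Lambda f|^\theta\le \frac{2^{k+1}}D\sum_j|\Lambda g_j|^\theta .$$
So (M2) gives $\omega(f,1/m)^\theta\le c\,2^{k+1}\max_j\omega(g_j,1/m)^\theta$ for all $m$. Since $\|f\|_p=\|g_j\|_p$, items 2 and 3 yield
$$\tfrac12(An)^\alpha(V/10)^{1/p}\le\|f\|_{\mathcal A_p^\alpha}\le C\max_j\|g_j\|_{\mathcal A_p^\alpha}\le C'n^\alpha V^{1/p}.$$
Here $C'$ does not depend on $A$. This is impossible for large $A$. ∎

### 3.2. Perturbations of a flat piece

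Suppose that $\|\nabla\Phi\|_\infty\le a$ and $\|\nabla^2\Phi\|_\infty\le b$ on $\mathbb B$. Then the $\varpi$-seminorm of $\nabla\Phi$ is at most
$$\sup_{t>0}\min\{2a,bt\}/\varpi(t).\tag{3.1}$$
For fixed $b$, this tends to $0$ with $a$. Thus a sequence that is bounded in $C^2$ and tends to $0$ in $C^1$ tends to $0$ in our Banach space. This is the only place where the assumption on $\varpi$ is needed.

Call $\Omega_0=\Omega_\Phi$ *flat* if $\Phi$ is smooth and, in suitable Cartesian coordinates and for some $r_0>0$,
$$[-2r_0,2r_0]^{d-1}\times[0,2r_0]\subset\Omega_0\subset\{y\ge0\}.$$
In these coordinates $|(x,y)|\le2/5$ on $\Omega_0$.

**Lemma 3.2.** *Flat domains are dense in $\mathcal D_\varpi$. Let $\Omega_0=\Omega_\Phi$ be flat, and let $h\ge0$ be smooth, supported in $|x|\le r_0$ and small in $C^1$. Then*
$$\Omega_0\cup\{|x|\le r_0,\ -h(x)\le y\le0\}=\Omega_{\Phi_h},$$
*where $\|\Phi_h-\Phi\|_{C^1}\le C\|h\|_{C^1}$ and $\|\Phi_h-\Phi\|_{C^2}\le C(1+\|h\|_{C^2})$.*

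*Proof.* Let $\Phi$ be smooth, and suppose that $\Omega_\Phi$ is given by $y\ge b(x)$ in a box around the origin. Put
$$\Phi_h(x,y)=\Phi(x,y+h(x)\vartheta(y)),$$
where $\vartheta$ is a fixed smooth cutoff equal to $1$ near $0$. For small $h$, supported where $b$ is small, this replaces $b$ by $b-h$. The two estimates follow from the chain rule. Taking $b=0$ proves the second assertion.

For density, start from any smooth $\Phi\in\mathcal D_\varpi$. Choose coordinates in which $\{y=0\}$ supports $\Omega_\Phi$ at the origin. Then $b\ge0$, $b(0)=0$ and $\nabla b(0)=0$. Take $h(x)=b(x)\vartheta_1(x/t)$, where $0\le\vartheta_1\le1$ is a cutoff equal to $1$ near $0$. The new domain is flat. As $t\to0$, the function $h$ stays bounded in $C^2$ and tends to $0$ in $C^1$, so (3.1) applies. ∎

Openness will come from the following observation. If $K^\pm$ are compact and
$$K^-\subset\operatorname{int}\Omega_\Phi,\qquad\Omega_\Phi\subset\operatorname{int}K^+,\tag{3.2}$$
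then $K^-\subset\Omega_{\Phi'}\subset K^+$ for all $\Phi'$ close to $\Phi$.

### 3.3. A peak polynomial

Given $\nu,L\in\mathbb N$ and $0<T\le\nu^2/4$, we use the coordinates and notation
$$X=\nu x,\qquad Y=\nu^2y+T,\qquad \ell=\frac1{100L},\qquad\mathcal K=\{|(x,y)|\le\tfrac12,\ Y\ge0\}.$$
The flat piece lies at height $Y=T$. On $\mathcal K$ we have $0\le Y+|X|^2\le\nu^2$.

Define a polynomial $\varphi$ of degree $2\nu-1$ by the Fejér kernel:
$$\varphi(\sin^2\theta)=\Big(\frac{\sin2\nu\theta}{2\nu\sin\theta}\Big)^2=\Big(\frac{\sin\nu\theta}{\nu\sin\theta}\Big)^2\cos^2\nu\theta.$$
For $t=\sin^2\theta$ we get $(1+\nu^2t)\varphi(t)\le(1+\sin^2\nu\theta)\cos^2\nu\theta\le1$. Markov's inequality gives $\varphi(t)\ge1-8\nu^2t$. Hence $\chi=\varphi\big((Y+|X|^2)/\nu^2\big)^L\in\Pi_{4\nu L}$ satisfies
$$\max\{0,\,1-8L(Y+|X|^2)\}\le\chi\le(1+Y+|X|^2)^{-L}\quad\text{on }\mathcal K.\tag{3.3}$$

Fix once and for all a smooth $\Psi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[\frac34,\infty)$. By (3.3), on $\mathcal K$,
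$$\Psi(\chi)=1\ \text{ if }Y+|X|^2\le3\ell,\qquad\Psi(\chi)=0\ \text{ if }Y+|X|^2\ge1/L.\tag{3.4}$$

## 4. A combinatorial lemma

This section provides the set that labels the longest spikes.

**Lemma 4.1.** *Let $A\ge2$ and $B\ge1$ be integers. There are a set $S\subset\{-1,1\}^D$ of $M$ points and signs $a_s$, $s\in S$, with the following properties, where $W=\{R|_S:R\in\Pi^D_B\}$.*

(a) *For any $k\le A$ distinct points of $S$ and any $k$ signs, at least $2^{-k-1}D$ coordinate functions take these signs at these points.*

(b) *$|\langle s,s'\rangle|\le D/A$ for $s\ne s'$ in $S$.*

(c) *$\dim W\le M/(100A)$.*

(d) *For each $R\in\Pi_B^D$, we have $|a_s-R(s)|\ge1$ for at least $M/10$ points $s\in S$.*

*Proof.* Put $D=\lceil4^AA^3\log(4M)\rceil$. Since $\dim W\le(D+1)^B$, (c) holds for large $M$.

Choose $M$ points of $\{-1,1\}^D$ independently and uniformly. Fix $k\le A$ of them and a sign pattern. By Hoeffding's inequality, the frequency of the pattern among the coordinates differs from $2^{-k}$ by more than $2^{-A}/A$ with probability at most $2(4M)^{-2A}$. There are at most $A(2M)^A$ such events, so some choice avoids them all. For this choice the points are distinct, and (a) and (b) hold.

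The sets $\{s\in S:R(s)>0\}$ form a class of VC dimension at most $\dim W$ [8]. By Sauer's lemma [14], their number is at most $\sum_{i\le M/100}\binom Mi\le2^{0.09M}$. A Hamming ball of radius $M/10$ has at most $2^{0.47M}$ elements. So some subset of $S$ differs from each of these sets in more than $M/10$ points. Put $a_s=1$ on this subset and $a_s=-1$ elsewhere. This gives (d). ∎

## 5. A plane model for polynomials in many variables

The goal of this section is to impose the structure of $\Pi_B^D$ on polynomials in two variables, using only bounds at finitely many points. It is essential that the map $G$ below does not depend on $Q$.

**Lemma 5.1.** *Let $S\subset\mathbb Z^D$ be finite and $B\in\mathbb N$. There are a polynomial map $G:\mathbb R^2\to\mathbb R^D$ and points $\zeta_s\in\mathbb R^2$ with $G(\zeta_s)=s$, $s\in S$, such that the following holds. For each $Q\in\mathbb N$ there is a constant $C$, and for each small $\varepsilon>0$ a set $E\subset\mathbb R^2$ of at most $C$ points, such that:*

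(i) *$|\zeta|\le C\varepsilon^{-B-1}$ and $|G(\zeta)|\le C/\varepsilon$ for $\zeta\in E$;*

(ii) *for every $F\in\Pi^2_Q$ there is $R\in\Pi^D_B$ with*
$$\max_{s\in S}|F(\zeta_s)-R(s)|\le C\varepsilon^{B+1}\max_E|F|.$$

*Proof.* We divide the proof into four steps.

*Step 1: finitely many differences suffice.* For a progression $I=\{z+ie:0\le i\le B+1\}\subset\mathbb Z^D$, $e\ne0$, write $\Delta_I\Xi=\Delta_e^{B+1}\Xi(z)$.

Suppose $\Xi:\mathbb Z^D\to\mathbb R$ is annihilated by all $\Delta_I$. The coordinate directions show that $\Xi$ is a polynomial. Restricting it to the lines $\mathbb Ze$ shows that its homogeneous parts of degree above $B$ vanish. So $\Xi\in\Pi^D_B$.

By linear algebra, every finitely supported functional that annihilates $\Pi_B^D$ is therefore a finite linear combination of the $\Delta_I$. Apply this to a basis of such functionals supported on $S$. We obtain a finite family $\mathcal I$ of progressions such that
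$$\inf_{R\in\Pi_B^D}\max_S|\Xi-R|\le C\max_{I\in\mathcal I}|\Delta_I\Xi|\tag{5.1}$$
for every function $\Xi$ on the finite set $\mathcal N=S\cup\bigcup_{I\in\mathcal I}I$. We may assume $\mathcal I\neq\emptyset$.

*Step 2: an arrangement of lines.* Choose a linear form $\pi$ that is injective on $\mathcal N$. Choose reals $c_I$ such that the numbers
$$u_{z,I}=\pi(z)+c_I,\qquad z\in\mathcal N,\ I\in\mathcal I,$$
are all distinct. In the $(u,v)$-plane consider the lines $v=l_i(u)$, $i\in\mathcal N\cup\mathcal I$, where
$$l_z(u)=u-\pi(z),\qquad l_I(u)=c_I.$$
Their only crossings are those of $l_z$ with $l_I$, at $u=u_{z,I}$. Call such a crossing *true* if $z\in I$, and *false* otherwise.

To each line we attach an affine map $b_i:\mathbb R\to\mathbb R^D$. Let $b_z(u)=z$. Let $b_I(u)$ be the point of the straight line through $I$ at which $\pi=u-c_I$. These maps agree at the true crossings. Put
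$$\widehat G(u,v)=\sum_ib_i(u)\prod_{j\ne i}\frac{v-l_j(u)}{l_i(u)-l_j(u)},\qquad q(u)=\prod_{(z,I):\,z\notin I}(u-u_{z,I}).$$
Then $\widehat G(u,l_i(u))=b_i(u)$. At $u=u_{z,I}$, only the terms $i=z$ and $i=I$ can have a pole, and it is simple. At a true crossing their residues cancel. Hence $q\widehat G$ is a polynomial.

*Step 3: sending the false crossings to infinity.* Consider the curves
$$\Gamma_i(u)=\big(u,\ l_i(u)+1/q(u)\big),\qquad q(u)\neq0.$$
The curves $\Gamma_z$ and $\Gamma_I$ still meet at $u=u_{z,I}$ when $z\in I$. Define a polynomial $J$ by
$$1-q(u)J(u,v)=\prod_i\big(1-q(u)(v-l_i(u))\big).$$
The right side vanishes on every $\Gamma_i$, so $J=1/q$ there. Therefore the polynomial map
$$G(u,v)=J(u,v)\cdot(q\widehat G)\big(u,\ v-J(u,v)\big)$$
satisfies $G(\Gamma_i(u))=b_i(u)$. Fix $u_*$ with $q(u_*)\ne0$, and put $\zeta_z=\Gamma_z(u_*)$ for $z\in\mathcal N$. Then $G(\zeta_z)=z$.

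*Step 4: the set $E$.* Put $\varepsilon_I=\varepsilon$ for $I\in\mathcal I$, and $\varepsilon_z=\varepsilon^{B+1}$ for $z\in\mathcal N$. Let $E$ consist of the points $\Gamma_i(u)$, for all $i$, with
$$u=m/\varepsilon_i\quad(1\le m\le Q+1)\qquad\text{or}\qquad u=\tau+m\varepsilon^{B+1}\quad(q(\tau)=0,\ 1\le m\le Q).$$
Then (i) holds, because the zeros of $q$ are simple, $b_z$ is constant and $b_I$ is affine.

Let $F\in\Pi_Q^2$ with $\max_E|F|\le1$. For each $i$ there is a partial fraction expansion
$$F(\Gamma_i(u))=\sum_{j=0}^Q\alpha_j(\varepsilon_iu)^j+\sum_{\tau}\sum_{j=1}^Q\beta_{\tau,j}\Big(\frac{\varepsilon^{B+1}}{u-\tau}\Big)^j.\tag{5.2}$$
Consider the square matrix that maps the coefficients $(\alpha_j,\beta_{\tau,j})$ to the values at the chosen parameters $u$. As $\varepsilon\to0$, it converges to the matrix of the linear forms
$$\sum_{j=0}^Q\alpha_jm^j\quad(1\le m\le Q+1),\qquad \alpha_0+\sum_{j=1}^Q\beta_{\tau,j}m^{-j}\quad(q(\tau)=0,\ 1\le m\le Q).$$
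This matrix is block triangular with invertible Vandermonde blocks. So for small $\varepsilon$ all coefficients in (5.2) are bounded by $C$.

Now evaluate (5.2) at $u_*$ and at the true crossings. Up to an error $C\varepsilon^{B+1}$, the function $F\circ\Gamma_z$ is constant at these points, and $F\circ\Gamma_I$ is a polynomial in $u$ of degree at most $B$. Put $\Xi(z)=F(\zeta_z)$. For $z\in I$,
$$\Xi(z)=F(\Gamma_z(u_{z,I}))+O(\varepsilon^{B+1})=F(\Gamma_I(u_{z,I}))+O(\varepsilon^{B+1}).$$
The numbers $u_{z,I}$, $z\in I$, form an arithmetic progression. Hence $|\Delta_I\Xi|\le C\varepsilon^{B+1}$, and (5.1) gives (ii). ∎

## 6. Proof of Theorem 3.1

Fix $A\ge2$ and a flat domain $\Omega_0$. By Lemma 3.2, it suffices to find domains arbitrarily close to $\Omega_0$ that satisfy (3.2), with sets $K^\pm$ such that every domain between $K^-$ and $K^+$ has $(P_A)$.

Throughout this section, integrals are taken with respect to $dX\,dY$. Returning to $dx\,dy$ only multiplies $V$ by $\nu^{-d-1}$.

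### 6.1. The parameters and the domain

We choose the parameters in the following order.

1. Put $B=\lceil46A/\sqrt{r_0}\rceil$. Take $S,M,D,W,a_s$ from Lemma 4.1, and then $G$ and $\zeta_s$ from Lemma 5.1. Let $\kappa=\max\{1,\deg G\}$.
2. For an integer $L$, still to be chosen, put $\varepsilon=2^{-L}$, $\sigma=\varepsilon^{B+2}$ and $w=\varepsilon\sigma^\kappa$. These are fixed powers of $2^{-L}$. So we may fix $T\ge6$ such that, for all $L$,
$$T^{-L/2}\le\sigma^\kappa(\varepsilon w^{d-1})^A.\tag{6.1}$$
3. Put $Q=\lceil B\sqrt T\rceil+1$. Take $L$ large, and let $E$ be the set given by Lemma 5.1.
4. Take $\nu$ large, depending on $L$, and put $n=5\nu L$.

Constants $C$ may depend on the parameters chosen before $L$. They do not depend on $L$, $\nu$ or $p\in[1/A,\infty]$.

For $\zeta\in\mathbb R^2$ put $X_\zeta=(\sigma\zeta,0)\in\mathbb R^{d-1}$; this is where $d\ge3$ is used. Write $X_s=X_{\zeta_s}$. Then $|X_s|\le C\varepsilon$, and $|X_\zeta|\le C\varepsilon$ for $\zeta\in E$. Define
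$$Z_s=\{|X-X_s|\le3w,\ Y\ge0\},\qquad Z'_\zeta=\{|X-X_\zeta|\le3w,\ Y\ge3\},$$
$$K^+=\mathcal K\cap\Big(\{Y\ge T-1\}\cup\bigcup_{s\in S}Z_s\cup\bigcup_{\zeta\in E}Z'_\zeta\Big).$$
The cylinders $Z_s$ are pairwise disjoint, since $w\le\varepsilon\sigma$. Let $K^-$ be the union of the sets
$$[-r_0\nu,r_0\nu]^{d-1}\times[T+1,r_0\nu^2],$$
$$\{|X-X_s|\le w\}\times[\ell,r_0\nu^2]\quad(s\in S),\qquad\{|X-X_\zeta|\le w\}\times[5,r_0\nu^2]\quad(\zeta\in E).$$

Choose smooth cutoffs $0\le H_1,H_2\le1$. The function $H_1$ equals $1$ within distance $w$ of all the points $X_s$ and $X_\zeta$, and vanishes beyond distance $2w$ from them. The function $H_2$ does the same for the points $X_s$ alone. Apply Lemma 3.2 with
$$h(x)=\nu^{-2}H(\nu x),\qquad H=(T-4)H_1+(4-\ell/2)H_2.$$
Near the origin the new boundary is $Y=T-H(X)$, so (3.2) holds. The function $H$ does not depend on $\nu$. Hence, as $\nu\to\infty$, $h$ is bounded in $C^2$ and tends to $0$ in $C^1$. By (3.1), the new domains converge to $\Omega_0$.

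From now on $\Omega$ is any domain with $K^-\subset\Omega\subset K^+$. Let $v_w$ be the volume of a ball of radius $w$ in $\mathbb R^{d-1}$. Put
$$V=M\ell v_w,\qquad f=\Psi(\chi)\sum_sa_s\mathbf 1_{Z_s},\qquad g_j=\Psi(\chi)\sum_ss_j\mathbf 1_{Z_s}.$$
Below height $Y=3$, the set $K^+$ consists only of the disjoint cylinders $Z_s$. So by (3.4) these functions are continuous on $K^+$. Clearly $|g_j|=|f|$. Item 1 of $(P_A)$ follows from Lemma 4.1(a).

### 6.2. Approximation of the functions $g_j$

Put $P_j=G_j(X_1/\sigma,X_2/\sigma)\,\chi\in\Pi_n$. For $|X|\le1$, the first factor has gradient at most $C\sigma^{-\kappa}$. It therefore varies by at most $C\varepsilon$ across each cylinder. By Lemma 5.1(i), (3.3) and (6.1), the following hold in $K^+$:
$$P_j=(s_j+O(\varepsilon))\chi\quad\text{on }Z_s,\tag{6.2}$$
$$|P_j|\le C\varepsilon^{-1}(1+Y)^{-L}=C\varepsilon\Big(\frac{1+Y}4\Big)^{-L}\quad\text{on }Z'_\zeta,$$
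$$|P_j|\le C(\varepsilon w^{d-1})^A(1+Y+|X|^2)^{(\kappa-L)/2}\quad\text{for }Y\ge T-1.$$
Let $K'=K^+\setminus\bigcup_s Z_s$. Since $V$ is a constant multiple of $w^{d-1}/L$, for large $L$ we get
$$\sup_{K'}|P_j|\le C\varepsilon\le1,\qquad\int_{K'}|P_j|^{1/A}\le C\varepsilon^{1/A}w^{d-1}\le V.\tag{6.3}$$

On $Z_s\cap K^+$ we have $|P_j|\le2(1+Y)^{-L}$. For $L\ge2A$ and $1/A\le p<\infty$ this gives
$$\int_{K^+}|P_j|^p\le V+\frac{2^p3^{d-1}Mv_w}{Lp-1}\le\Big(1+\frac{200\cdot2^p3^{d-1}}p\Big)V.$$
Also $|P_j|\le2$ on $K^+$. Thus $\|P_j\|_p\le C(d,p)V^{1/p}$ for all $p\ge1/A$.

Fix a smooth function $\Theta$ on $\mathbb R^2$ such that $\Theta(a,b)=\Psi(b)/|a|$ for $|a|\ge\frac14$, and $\Theta(a,b)=0$ for $b\le\frac12$. By (6.2), on $K^+$,
$$g_j=P_j\,\Theta(P_j,\chi).$$
Replace $\Theta$ by its best approximation of degree $N$ on $[-2,2]^2$. Jackson's theorem gives
$$E_{(N+1)n}(g_j)_p\le C(\alpha)N^{-\alpha}\|P_j\|_p.$$
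Together with $|g_j|\le4|P_j|$, this proves item 2, with a constant depending only on $d$, $p$ and $\alpha$.

### 6.3. Rigidity at the tips

**Lemma 6.1.** *Let $L$ be large, $1/A\le p\le\infty$ and $F\in\Pi_{An}$. For all $\xi\in\mathbb R^{d-1}$ with $|\xi|\le w$ and all $Y\in[0,1]$, there is $R\in\Pi_B^D$ such that*
$$\max_{s\in S}|F(X_s+\xi,Y)-R(s)|\le\varepsilon^{1/2}\,V^{-1/p}\|F\|_{L^p(K^-)}.$$

*Proof.* Normalize so that $\|F\|_{L^p(K^-)}=V^{1/p}\le1$. The degree of $F$ is at most $m=5A\nu L$. The vertical intervals in the definition of $K^-$ have length at least $r_0\nu^2/2$.

First we use the box in $K^-$. Apply (2.2) in each horizontal variable, and (2.1) and (2.3) in the vertical one. The factor in (2.3) is at most
$$\exp\big(10AL\sqrt{2(T+1)/r_0}\big)\le\varepsilon^{-B\sqrt T}.$$
So for $|X|\le1$, all $X$-derivatives of $F(\cdot,Y)$ of order $Q+1$ are bounded by $CL^C\varepsilon^{-B\sqrt T}$. Let $F_Y$ be the Taylor polynomial of $F(\cdot,Y)$ of degree $Q$ at $X=0$. By the choice of $Q$, within distance $w$ of every $X_s$ and $X_\zeta$,
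$$|F(X,Y)-F_Y(X)|\le CL^C\varepsilon^{Q+1-B\sqrt T}\le\varepsilon.\tag{6.4}$$

Next we use the short spikes. Let $\zeta\in E$ and $|X-X_\zeta|\le w$. Apply (2.1) and (2.3) on $[5,r_0\nu^2]$. Since $\exp(10AL\sqrt{10/r_0})\le\varepsilon^{-B}$, we obtain
$$|F(X,Y)|\le CL^{2A}\varepsilon^{-B}\|F(X,\cdot)\|_{L^p[5,r_0\nu^2]}.$$
Take the $L^p$-average over the ball $|X-X_\zeta|\le w$. As $V/v_w=M\ell\le1$, the average of $F(\cdot,Y)$ is at most $CL^{2A}\varepsilon^{-B}$. By (6.4), the same holds for $F_Y$. On polynomials of degree at most $Q$, the supremum over a ball is bounded by a constant times the $L^{1/A}$-average. Hence
$$|F_Y(X_\zeta+\xi)|\le CL^{2A}\varepsilon^{-B},\qquad\zeta\in E.$$

Finally, apply Lemma 5.1(ii) to the polynomial $\zeta\mapsto F_Y(X_\zeta+\xi)$, and use (6.4) once more. The resulting error is at most $CL^{2A}\varepsilon+\varepsilon\le\varepsilon^{1/2}$. ∎

### 6.4. The lower bounds

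We first prove item 3. Let $F\in\Pi_{An}$. We may assume $\|f-F\|_p\le V^{1/p}$. By (3.4), $f$ is supported in a set of measure at most $100\cdot3^{d-1}V$, and $|f|\le1$. So $\|F\|_p\le CV^{1/p}$.

Let $|\xi|\le w$ and $\ell\le Y\le2\ell$. Then $f(X_s+\xi,Y)=a_s$ by (3.4). By Lemma 6.1, the vector $(F(X_s+\xi,Y))_s$ lies within $C\varepsilon^{1/2}\le\frac12$ of $W$ in the maximum norm. By Lemma 4.1(d), $|f-F|\ge\frac12$ at the points $(X_s+\xi,Y)$ for at least $M/10$ labels $s$. Integrating in $\xi$ and $Y$, we find that $|f-F|\ge\frac12$ on a set of measure at least $V/10$. This proves item 3.

For item 4 we use a trace argument, as is usual for projection constants. Let $U:C(\Omega)\to\Pi_{An}$ be linear, fix $\Pi_n$, and have norm $\lambda\ge1$. For $b\in\mathbb R^S$ put
$$\mathcal Jb=(\chi-\varepsilon)_+\sum_sb_s\mathbf 1_{Z_s},\qquad \mathbf Mb=\big((U\mathcal Jb)(X_s,\ell)\big)_{s\in S}.$$
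The function $\mathcal Jb$ is continuous, since $\chi\le\varepsilon^2$ for $Y\ge3$. The matrix $\mathbf M$ has norm at most $\lambda$ on $\ell^\infty(S)$.

Let $b^j=(s_j)_{s\in S}$. By (6.2) and (6.3), $\|\mathcal Jb^j-P_j\|_\infty\le C\varepsilon$. Since $UP_j=P_j$ and $\chi(X_s,\ell)\ge\frac34$,
$$s_j(\mathbf Mb^j)_s\ge\tfrac34-C\lambda\varepsilon.$$
Average over $j$ and use Lemma 4.1(b). This gives
$$\mathbf M_{ss}\ge\tfrac34-\lambda/A-C\lambda\varepsilon.\tag{6.5}$$

Let $\mathbf P$ be the orthogonal projection onto $W$. By Lemma 6.1 with $p=\infty$, the matrix $\mathbf M-\mathbf{PM}$ has norm at most $\sqrt{M\varepsilon}\,\lambda\le\lambda/A$ on $\ell^\infty(S)$. The matrix $\mathbf{PM}$ has rank at most $M/(100A)$ and norm at most $2\lambda$. Therefore
$$\operatorname{tr}\mathbf M\le M\lambda/A+M\lambda/(50A).$$
Comparing with (6.5) gives $\frac34\le3\lambda/A$ for large $L$. This proves item 4 and completes the proof of Theorem 3.1. ∎

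## 7. Loss of a power

In this section we prove Theorem 2.6. The spikes are replaced by thin fins along the extended sides of a tiny skew polygon. The slopes of a polynomial along the sides then satisfy one approximate linear relation, which involves all the sides. The same relation defines the elliptic $m$-fold singularities of algebraic curves [15].

Fix an integer $a\ge3$. We treat all $k\le a$ and $1+2/a\le\alpha\le a$ at once.

### 7.1. The polygon and the domain

Choose points $v_0,\dots,v_a\in\mathbb R^3\subset\mathbb R^{d-1}$ of norm at most $\frac12$, no four of them coplanar. Put $e_i=v_{i+1}-v_i$, with indices taken modulo $a+1$. Consecutive lines $v_i+\mathbb Re_i$ meet at a vertex, and all other pairs are skew.

For $1\le j\le a$ there is a polynomial $G_j$ with
$$G_j(v_i+te_i)=\begin{cases}t,&i=0,\\1,&0<i<j,\\1-t,&i=j,\\0,&j<i\le a.\end{cases}$$
Indeed, these data agree at the vertices, so they can be matched one line at a time. Each earlier line lies in the zero set of an affine function that, on the new line, is either identically $1$ or vanishes only at the common vertex. A polynomial multiple of the product of these functions supplies the required correction.

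Let $\kappa\ge1$ bound the degrees of the $G_j$. For large $L$ put
$$\delta=2^{-L},\quad\rho=\delta^{1/(2a)},\quad\mu=\rho^{-1+1/a},\quad w=\delta^\kappa,$$
$$T=4^\kappa,\quad\nu=\lceil w^{-3/(1-\beta)}\rceil,\quad n=5\nu L.$$
Fix a flat domain $\Omega_0$. Constants below do not depend on $L$. Define
$$\lambda_i(t)=\delta v_i+te_i,\qquad\Gamma_i=\{\lambda_i(t):\rho\le|t|\le r_0\nu/2\},$$
$$Z_i=\{\operatorname{dist}(X,\Gamma_i)\le3w,\ Y\ge0\},$$
$$K^-=\bigcup_i\Gamma_i\times\{\ell\},\qquad K^+=\mathcal K\cap\Big(\{Y\ge T-1\}\cup\bigcup_iZ_i\Big).$$
No two of the $e_i$ are parallel, so the $Z_i$ are at mutual distance at least $c\rho$.

Apply Lemma 3.2 with $h(x)=\nu^{-2}(T-\ell/2)H(\nu x)$. Here $H$ is a cutoff at scale $w$ that equals $1$ on $\bigcup_i\Gamma_i$ and is supported within distance $2w$ of this set. Then (3.2) holds. We have $\|h\|_{C^1}\le C/(\nu w)$ and $\|h\|_{C^2}\le Cw^{-2}$. By (3.1), the size of the perturbation is at most $C\nu^{\beta-1}w^{-1-\beta}$, which tends to $0$ as $L\to\infty$.

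Let $K^-\subset\Omega\subset K^+$. Put $t_i(X)=\langle X-\delta v_i,e_i\rangle/|e_i|^2$ and
$$f_i=t_i\,\Psi(\chi)\mathbf 1_{Z_i},\qquad f=f_0,\qquad g_j=f_0-f_j\quad(0\le j\le a).$$
These functions are continuous and bounded by $C$. Any $a$ points miss some $Z_j$, and $f=g_j$ at these points. Hence
$$|\Lambda f|\le\max_j|\Lambda g_j|\quad\text{for every $a$-point functional }\Lambda.\tag{7.1}$$

### 7.2. The upper estimate

Note that $g_0=0$. For $j\ge1$ put $P_j=\delta\,G_j(X/\delta)\chi\in\Pi_n$. On $Z_i$, the factor $\delta G_j(X/\delta)$ differs by at most $C\delta(1+|X|)^\kappa$ from $t_0$, $-t_j$ or $0$, according as $i=0$, $i=j$ or neither. By (3.3) and the choice of $T$, it follows that on $K^+$
$$|P_j|\le C,\qquad|g_j-P_j\Psi(\chi)/\chi|\le C\delta.$$
Approximating the smooth function $\Psi(t)/t$ by polynomials gives
$$E_m(g_j)_\infty\le C(n/m)^{2a}+C\delta.$$

Since the fins are $c\rho$-separated, we can also write $g_j=b_j(X)\Psi(\chi)$ on $K^+$. Here $b_j$ is smooth, with derivatives of each order $i\le2a$ bounded by $C\rho^{-i}$. Applying Jackson's theorem to $b_j(\nu x)$ and to $\Psi$ gives
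$$E_m(g_j)_\infty\le C\big(n/(\rho m)\big)^{2a}.$$

Use the first bound for $n\le m\le n\rho^{-2}$ and the second for larger $m$. We obtain $E_m(g_j)_\infty\le C\min\{1,(n/m)^a\}$, and so
$$\|g_j\|_{\mathcal A^\alpha_\infty}\le C(\nu L)^\alpha.\tag{7.2}$$

### 7.3. The lower estimate

Let $m=\lfloor\nu\mu\rfloor$, $F\in\Pi_m$ and $\eta=\|f-F\|_\infty$. We claim that $\eta\ge c\rho$. We may assume $\eta\le1$.

The polynomial $F_i(t)=F(\lambda_i(t),\ell)$ is bounded by $C$ for $\rho\le|t|\le r_0\nu/2$. Let $M_i$ be the maximum of $|F_i|$ on $|t|\le r_0\nu/2$. By (2.2), $M_i\le C+C\mu\rho M_i$. Since $\mu\rho\to0$, this gives $M_i\le C$. Applying (2.2) again, we get $|F_i^{(2a)}|\le C\mu^{2a}$ for $|t|\le2\rho$.

Let $R_i$ be the Taylor polynomial of $F_i$ of degree $2a-1$ at $0$. As $(\mu\rho)^{2a}=\rho^2$, on $[0,2\rho]$ we have
$$|F_i-R_i|\le C\rho^2,\qquad|F_i'-R_i'|\le C\rho.$$
Put $c_0=1$ and $c_i=0$ for $i\ge1$. By (3.4), $f(\lambda_i(t),\ell)=c_it$ on $[\rho,2\rho]$. So $|R_i(t)-c_it|\le\eta+C\rho^2$ there. Equivalence of norms on $\Pi^1_{2a-1}$ now yields
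$$|F_i'(t)-c_i|\le C(\eta/\rho+\rho),\qquad0\le t\le\rho.$$

The polygon is closed: $\lambda_i(\delta)=\lambda_{i+1}(0)$. Hence $\sum_i\int_0^\delta F_i'(t)\,dt=0$, while $\sum_ic_i=1$. It follows that $1\le C(\eta/\rho+\rho)$, which proves the claim.

*Proof of Theorem 2.6.* We have $\nu\mu\le\rho^{-N}$ for some $N=N(a,\beta)\ge1$. Also $\mu^\alpha\rho\ge\rho^{-(a-2)/a^2}$ for $\alpha\ge1+2/a$. Put $\gamma=(a-2)/(2a^2N)$. By the claim and (7.2),
$$\frac{\|f\|_{\mathcal A_\infty^{\alpha-\gamma}}}{\max_j\|g_j\|_{\mathcal A^\alpha_\infty}}\ge cL^{-a}(\nu\mu)^{-\gamma}\mu^\alpha\rho\ge cL^{-a}\rho^{-(a-2)/(2a^2)}.$$
The right side tends to $\infty$ with $L$.

By Lemma 3.2 and (3.2), for each $a$ and each prescribed integer bound there is a dense open set of domains carrying functions that satisfy (7.1) and for which this ratio exceeds the bound, for all $\alpha\in[1+2/a,a]$. A generic domain belongs to all these sets.

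Now let $k$ and $\alpha>1$ be given, and choose $a\ge k$ with $1+2/a\le\alpha\le a$. Suppose that a $k$-point modulus satisfies $\mathcal A^\alpha_\infty\subset\operatorname{Lip}^\alpha(\omega)\subset\mathcal A_\infty^{\alpha-\gamma}$. By the closed graph theorem, both inclusions are bounded. Then (7.1) and (M2) bound the ratio by a constant depending only on $\Omega$, $\omega$, $\alpha$ and $a$. This is a contradiction. ∎
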